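\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\G}{{\cal G}}
\newcommand{\I}{{\cal I}}
\newcommand{\Su}{{\cal S}}
\newcommand{\un}{{\bf 1}}

\newtheorem{theo}{\indent Theorem}
\newtheorem{lemma}[theo]{\indent Lemma}
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{cor}[theo]{\indent Corollary}
\newtheorem{defi}[theo]{\indent Definition}

\title{L-stable singly diagonally implicit Runge-Kutta methods of every order,
with an asymptotically minimal number of stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT. We prove that A-stable diagonally implicit Runge-Kutta methods exist in every order.
The highest order reached so far was eight, by a numerical search. For every $p$, we construct
a stiffly accurate method of order $p$, with rational coefficients, a single diagonal coefficient
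and abscissae in $(0,1]$, which is L-stable together with each of its stages. It has $p^2/8+O(p)$
stages. The leading term is optimal among the diagonally implicit methods with at most one explicit stage,
stable or not. More generally, every approximation of order $p$ of the exponential
with a single positive pole and a zero at infinity is the stability function of a stiffly accurate,
singly diagonally implicit method of order $p$.

\tableofcontents

\section*{Introduction}

Diagonally implicit Runge-Kutta (DIRK) methods go back to \cite{Alexander,Crouzeix,Norsett}.
Their matrix is lower triangular, so the stages are computed one after the other.
When the diagonal coefficients are equal, one matrix factorization serves for all the stages,
and the method is called singly diagonally implicit (SDIRK). Here are two examples, of orders $1$ and $2$:
$$\begin{array}{c|c} 1&1\\ \hline &1\end{array}\hspace{2cm}
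\begin{array}{c|cc} \gamma&\gamma&0\\ 1&1-\gamma&\gamma\\ \hline &1-\gamma&\gamma\end{array}
\quad\mbox{with } \gamma=1-\frac{\sqrt{2}}{2}.$$
Both are L-stable and stiffly accurate, two properties which are sought for stiff and
differential-algebraic equations. See \cite{HW,Kennedy1} for surveys.

For fully implicit methods, A-stability is available in every order, through the Gauss and Radau methods.
The situation is different for DIRK methods. Extrapolation reaches every order, but the methods obtained
are only A($\alpha$)-stable \cite[section IV.9]{HW}. Algebraic stability, a nonlinear strengthening of
A-stability, limits the order to four \cite{Hairer}. Methods of order six are given in \cite{Cooper,Kennedy2}.
The best result we know is due to Alamri and Ketcheson \cite{Alamri}. By numerical optimization,
they find A-stable DIRK methods up to order eight, and A-stable SDIRK methods up to order seven.
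They point out that no proof of existence was available from order seven on, nor any bound on the number
of stages that A-stability requires. The general lower bound they use is $s\geq p-1$, for $s$ stages
and order $p$; it comes from the theory of rational approximations with real poles \cite{NW}.\\

We settle here the question of existence for all orders, and the question of the number of stages
up to a linear term. The results are the following:
\begin{enumerate}
\item The nonlinear order conditions put no restriction on the stability function of a stiffly accurate SDIRK method.
\item For every $p$, there is a stiffly accurate SDIRK method of order $p$, with $p^2/8+O(p)$ stages,
all of them L-stable.
\item The constant $1/8$ cannot be lowered.
\end{enumerate}
So equal diagonal coefficients, stiff accuracy and L-stability have together a cost of only $O(p)$ stages.
The first two points are the main object of the paper; the third one is a short argument of linear algebra.\\

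The construction borrows several known ideas. Its first part is a defect correction
\cite{Frank,Zadunaisky}, in the integral form of \cite{Dutt}. That a sweep can gain two orders on equidistant
nodes is known, see \cite{Christlieb}; we arrange the sweeps so that they become shorter and shorter.
Its second part doubles the order with an adjoint equation, as in \cite{Pierce}. We implement it without any
derivative, by transposing the first part; see \cite{Sanz} for adjoints of Runge-Kutta methods.
A division of the stages into two dual groups also occurs for explicit methods \cite{CV,He}.
A chain of stages reserved for the stability function is used, for explicit methods of order four, in \cite{Abdulle}.
Lastly, our approximations of the exponential use the maximally flat filter of \cite{Herrmann}.\\

The first section recalls the definitions and introduces a filtration of formal series.
In section 2, we build a chain of auxiliary stages and state the main theorem (theorem \ref{main}).
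The order is obtained in section 3. Section 4 shows how to change the stability functions without
changing the order, and section 5 provides L-acceptable functions of degree $O(p)$.
The lower bound is proved in section 6.\\

{\bf Notations.}
\begin{enumerate}
\item $p\geq 2$ is an integer. We put $n=\lfloor p/2\rfloor$ and $r=n+1$, so $p\leq 2n+1$.
\item $\gamma$ is a positive number. For a complex variable $z$, we put:
$$w=\frac{1}{1-\gamma z},\qquad u=1-w=-\gamma zw.$$
A polynomial in $u$ is $O(z^k)$ at $z=0$ if, and only if, it is divisible by $u^k$.
\item For a polynomial $v(\tau)$, we put $\displaystyle (\I v)(\tau)=\int_0^\tau v(\sigma)\,d\sigma$.
\end{enumerate}

\section{Preliminaries}

\subsection{Runge-Kutta methods and rooted trees}

Consider an equation $y'=f(y)$, $y(0)=y_0$, where $f$ is a smooth vector field in any finite dimension.
A Runge-Kutta method with $s$ stages is given by a real matrix $A=(a_{ij})$ and a real vector $b=(b_i)$:
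$$Y_i=y_0+h\sum_{j=1}^s a_{ij}f(Y_j),\qquad y_1=y_0+h\sum_{i=1}^s b_if(Y_i).$$
Its {\it abscissae} are the coordinates of $A\un$, where $\un=(1,\ldots,1)^T$.
It has {\it order $p$} if $y_1=y(h)+O(h^{p+1})$ for all $f$ and $y_0$.

\begin{defi}
\textnormal{\begin{enumerate}
\item The method is {\it DIRK} if $A$ is lower triangular. Its $i$-th stage is then {\it explicit} if $a_{ii}=0$.
\item It is {\it SDIRK with diagonal $\gamma$} if, moreover, $a_{ii}=\gamma$ for all $i$.
\item It is {\it stiffly accurate} if $b^T$ is the last row of $A$, so that $y_1=Y_s$.
\end{enumerate}}
\end{defi}

Let $t$ be a rooted tree, whose root carries the subtrees $t_1,\ldots,t_k$.
A vector $\Phi_t$ and a polynomial $\varphi_t$ are inductively defined by:
$$\Phi_t=\prod_{i=1}^k A\Phi_{t_i},\qquad \varphi_t=\prod_{i=1}^k \I\varphi_{t_i}.$$
The first product is taken coordinate by coordinate, and the empty products are $\un$ and $1$.
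By Butcher's theorem \cite[section II.2]{HNW}, the method has order $p$ if, and only if,
for every tree $t$ with at most $p$ vertices:
\begin{equation}
\label{trees} b^T\Phi_t=\int_0^1\varphi_t(\tau)\,d\tau.
\end{equation}

We identify functions of $h$ with their Taylor series. In all the implicit equations below,
the unknown appears on the right side with a factor $h$. Such an equation has a unique formal solution,
which is computed one coefficient after the other. In particular, a perturbation $O(h^k)$ of the right side
changes the solution by $O(h^k)$. This will be used without further mention.

\subsection{Increments and stability functions}

The {\it test equation} is $f(y)=y$, $y_0=1$, with $h=z$. On this equation, $Y_i$ and $y_1$ are rational
functions of $z$, called the {\it stability functions} of the stage and of the method.
The abscissa of a stage is the derivative at $0$ of its stability function.

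\begin{defi}
\textnormal{A rational function $R$ is {\it A-acceptable} if $|R(z)|\leq 1$ whenever $\mathrm{Re}\,z\leq 0$.
It is {\it L-acceptable} if, in addition, $R(\infty)=0$. A method, or a stage, is {\it A-stable}
(respectively {\it L-stable}) if its stability function is A-acceptable (respectively L-acceptable).}
\end{defi}

We shall build SDIRK methods by adding stages one at a time. Suppose that some stages $Y_j$ are already defined.
An {\it increment} is an expression $v=h\sum\beta_jf(Y_j)$, where the $\beta_j$ are constants,
independent of $f$, $y_0$ and $h$. Each increment gives a new stage:
\begin{equation}
\label{stage} Y=y_0+v+\gamma hf(Y).
\end{equation}
The {\it symbol} $\hat{v}$ is the value of $v$ on the test equation. For the stage (\ref{stage}):
\begin{equation}
\label{symbol}
\left\{\begin{array}{l}
\mbox{the stability function of $Y$ is } w(1+\hat{v}),\\[1mm]
\mbox{the symbol of $\gamma hf(Y)$ is } -u(1+\hat{v}).
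\end{array}\right.
\end{equation}
By induction, every symbol is a polynomial in $u$ without constant term.

A {\it slope} is an expression $F(\tau)=\sum\ell_j(\tau)f(Y_j)$, where the $\ell_j$ are fixed real polynomials.
Applying to $hF$ any linear form on polynomials, such as an evaluation or an integral, gives an increment.

\subsection{A filtration of formal series}

For $d\geq 0$, let $\G_d$ be the space of the series:
$$\sum_{k\geq d}h^kv_k(\tau),\qquad \mbox{with $v_k$ a polynomial of degree at most $k-d$}.$$
The coefficients of the $v_k$ may be scalars, vectors or matrices. We have $\G_d\G_e\subseteq\G_{d+e}$,
and $h\I$ preserves each $\G_d$.

We shall use right sides of two kinds:
\begin{enumerate}
\item[(a)] a smooth vector field $f(Y)$, as above;
\item[(b)] $f(Y)(\tau)=Y(\tau)L(\tau)$, where $Y$ is a square matrix and $L\in\G_0$ is given.
\end{enumerate}
Let $Y,Y'\in\G_0$, both with constant term $y_0$. In the two cases, $f(Y)\in\G_0$, and $f(Y)-f(Y')$
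is the product of $Y-Y'$ by an element of $\G_0$. In case (a), this comes from Taylor's formula at $y_0$.
We define $y_*$ and $F_*$ in $\G_0$ by:
$$y_*=y_0+h\I F_*,\qquad F_*=f(y_*).$$
In case (a), $y_*(\tau)=y(\tau h)$.

\section{Methods associated to a rational function}

\subsection{The auxiliary stages}

Let $D\geq 2r$ be an integer. Our methods begin with $D$ stages $X_1,\ldots,X_D$.
They are defined, together with increments $v_1,\ldots,v_D$, by:
$$\left\{\begin{array}{rclcrcll}
X_1&=&y_0+\gamma hf(X_1),&&v_1&=&-\gamma hf(X_1),\\[1mm]
X_k&=&y_0-\frac{1}{2}v_{k-1}+\gamma hf(X_k),&&v_k&=&2\gamma h\left(f(X_k)-f(X_1)\right)&\mbox{if }k\geq 2.
\end{array}\right.$$

\begin{lemma}
\label{chain}
\begin{enumerate}
\item The symbol of $v_k$ is $u^k$, and $v_k=O(h^k)$ for every vector field $f$.
\item Each $X_k$ is L-stable, with abscissa $\gamma$ or $3\gamma/2$.
\end{enumerate}
\end{lemma}

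{\bf Proof.}
\begin{enumerate}
\item This holds for $k=1$. Assume it at rank $k-1$. By (\ref{symbol}):
$$\hat{v}_k=2\left(-u\left(1-\frac{u^{k-1}}{2}\right)+u\right)=u^k.$$
The equations of $X_k$ and $X_1$ differ by $O(h^{k-1})$, so $X_k-X_1=O(h^{k-1})$ and $v_k=O(h^k)$.

\item If $\mathrm{Re}\,z\leq 0$, then $|1-\gamma z|^2\geq 1+|\gamma z|^2$, that is, $|w|^2+|u|^2\leq 1$.
The stability functions of $X_1$ and $X_2$ are $w$ and $w(1+w)/2$, which are L-acceptable.
For $k\geq 3$, the stability function is $w(1-u^{k-1}/2)$. It vanishes at infinity, and the square of its modulus
is at most:
$$(1-|u|^2)\left(1+\frac{|u|^2}{2}\right)^2=1-\frac{3|u|^4+|u|^6}{4}\leq 1.$$
The abscissae are read on these functions. $\Box$
\end{enumerate}

For a polynomial $Q=q_1u+\ldots+q_Du^D$, we put:
$$V[Q]=q_1v_1+\ldots+q_Dv_D.$$
This increment has symbol $Q$. If $u^k$ divides $Q$, then $V[Q]=O(h^k)$ for every $f$, linear or not.

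\subsection{Main theorem}

\begin{theo}
\label{main}
Let $p\geq 2$ and $r=\lfloor p/2\rfloor+1$.
\begin{enumerate}
\item Let $\gamma>0$, and let $R$ be a rational function with denominator $(1-\gamma z)^m$, such that:
$$R(\infty)=0,\qquad R(z)=e^z+O(z^{p+1}).$$
Then $R$ is the stability function of a stiffly accurate SDIRK method of order $p$, with diagonal $\gamma$
and at most $\frac{r^2}{2}+4r+\max(m,2r)$ stages.

\item There exists a stiffly accurate SDIRK method of order $p$ such that:
\begin{enumerate}
\item the method and all its stages are L-stable;
\item its coefficients are rational and its abscissae belong to $(0,1]$;
\item it has at most $\frac{r^2}{2}+C_0r$ stages, where $C_0$ is an absolute constant.
\end{enumerate}

\item A DIRK method of order $p$ with $e$ explicit stages has at least $\frac{p(p+2)}{8}-\frac{ep}{2}$ stages.
\end{enumerate}
\end{theo}

By (\ref{symbol}), the conditions on $R$ in the first point are also necessary.
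As $r^2/2=p^2/8+O(p)$, the last two points give:

\begin{cor}
The minimal number of stages of an A-stable SDIRK method of order $p$ is $p^2/8+O(p)$.
The same holds for L-stable, stiffly accurate SDIRK methods, and for A-stable DIRK methods with at most one explicit stage.
\end{cor}

\section{How is the order obtained?}

In this section, we start from any slope which belongs to $\G_0$ for all $f$.
We add at most $r^2/2+4r$ stages, the last one being equal to $y(h)+O(h^{2n+2})$.

\subsection{Sweeps of decreasing length}

Fix a real number $c_1$ and put $c_j=c_1+2(j-1)\gamma$. Let $\Pi_q$ be the interpolation at $c_1,\ldots,c_q$
by a polynomial of degree less than $q$. It never raises the degree of a polynomial, so it preserves each $\G_d$.

\begin{defi}
\textnormal{The {\it sweep of length $q$}, applied to a slope $F$, adds the stages:
$$Y_j=y_0+h(\I F)(c_j)+2\gamma h\sum_{l<j}\left(f(Y_l)-F(c_l)\right)+\gamma h\left(f(Y_j)-F(c_j)\right),
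\quad 1\leq j\leq q.$$
It returns the slope $F^+$ such that $F^+-F$ has degree less than $q$ and $F^+(c_j)=f(Y_j)$ for all $j\leq q$.
We call $c_j$ the {\it node} of $Y_j$. In case (b), $f(Y_j)$ means $Y_jL(c_j)$.}
\end{defi}

These stages have the form (\ref{stage}). For a polynomial $v$, let $\Su v$ be the polynomial determined by:
$$(\Su v)(c_1)=\gamma v(c_1),\qquad (\Su v)(\tau+2\gamma)-(\Su v)(\tau)=\gamma\left(v(\tau)+v(\tau+2\gamma)\right).$$
Then $(\Su v)(c_j)=2\gamma\sum_{l<j}v(c_l)+\gamma v(c_j)$. As $\Su$ raises the degree by one, $h\Su$ preserves each $\G_d$.

Put $E=\I-\Su$. The difference $(Ev)(\tau+2\gamma)-(Ev)(\tau)$ is the error of the trapezoidal rule on
$[\tau,\tau+2\gamma]$. If $\deg v\leq k$, it has degree at most $k-2$, and it is zero for $k\leq 1$. Therefore:
\begin{equation}
\label{drop} k\geq 1 \mbox{ and } \deg v\leq k\ \Longrightarrow\ \deg Ev\leq k-1.
\end{equation}

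Let us say that $F$ is {\it $d$-accurate} if $F\in\G_0$ and if $F-F_*$ is congruent modulo $h^n$ to an element of $\G_d$.
Every $F\in\G_0$ is $0$-accurate. If $F$ is $d$-accurate with $d\geq n$, then $F=F_*+O(h^n)$.

\begin{lemma}
\label{sweep}
Let $f$ be of kind (a) or (b), and let $F$ be $d$-accurate, with $d<n$.
A sweep of length $1$, followed by a sweep of length $n-d$, returns a $(d+2)$-accurate slope.
\end{lemma}

{\bf Proof.} We first consider a sweep of any length $q$, applied to any $F\in\G_0$. Let $Y(\tau)$ be the solution of:
$$Y=y_0+h\I F+h\Su(f(Y)-F).$$
It belongs to $\G_0$, and $Y_j=Y(c_j)$ by uniqueness. So $F^+=F+\Pi_q(f(Y)-F)$ is in $\G_0$.
With $\varepsilon=F-F_*$ and $\varepsilon^+=F^+-F_*$, we get:
\begin{eqnarray}
\label{err1} Y-y_*&=&hE\varepsilon+h\Su\left(f(Y)-f(y_*)\right),\\
\label{err2} \varepsilon^+&=&(\varepsilon-\Pi_q\varepsilon)+\Pi_q\left(f(Y)-f(y_*)\right).
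\end{eqnarray}
In the rest of the proof, we compute modulo $h^n$.

{\it First sweep.} Here $q=1$ and $\varepsilon\in\G_d$. By (\ref{err1}), $Y-y_*=O(h^{d+1})$.
So the last term of (\ref{err2}) is $O(h^{d+1})$, and it does not depend on $\tau$.
The coefficient of $h^d$ in $\varepsilon$ is a constant, so it disappears in $\varepsilon-\Pi_1\varepsilon$.
Thus $\varepsilon^+$ is in $\G_d$ and is $O(h^{d+1})$.

{\it Second sweep.} Now $q=n-d$, and the error of the incoming slope is:
$$\varepsilon=\sum_{d<k<n}h^k\varepsilon_k,\qquad \deg\varepsilon_k\leq k-d.$$
By (\ref{drop}), $\deg E\varepsilon_k\leq(k+1)-(d+2)$, so $hE\varepsilon\in\G_{d+2}$.
Solving (\ref{err1}) one power of $h$ after the other, we find that $Y-y_*$ and $f(Y)-f(y_*)$ are in $\G_{d+2}$.
All the $\varepsilon_k$ have degree less than $q$, so $\Pi_q\varepsilon=\varepsilon$.
By (\ref{err2}), $\varepsilon^+\in\G_{d+2}$. $\Box$\\

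We apply this lemma for the successive even integers $d<n$, and we call this sequence of sweeps a {\it cycle}.
Its number of stages is:
$$N=\sum_{0\leq 2i<n}(n-2i+1)=\left\lfloor\frac{r^2}{4}\right\rfloor+\left\lceil\frac{n}{2}\right\rceil
\leq\frac{r^2}{4}+\frac{r}{2}.$$
We have proved:

\begin{prop}
\label{cycle}
Applied to a slope in $\G_0$, a cycle returns a slope $F\in\G_0$ such that $F=F_*+O(h^n)$.
\end{prop}

{\bf Example.} For $n=2$, the cycle applied to the zero slope has three stages:
$$\left\{\begin{array}{rcl}
Y_1&=&y_0+\gamma hf(Y_1),\\
Y_2&=&y_0+(c_1-\gamma)hf(Y_1)+\gamma hf(Y_2),\\
Y_3&=&y_0+(c_1-\gamma)hf(Y_1)+2\gamma hf(Y_2)+\gamma hf(Y_3).
\end{array}\right.$$
It returns the affine function with values $f(Y_2)$ at $c_1$ and $f(Y_3)$ at $c_2$.

\subsection{The transposed cycle}

Apply a cycle to the zero slope, with no earlier stage. We obtain:
\begin{enumerate}
\item a lower triangular matrix $(\beta_{ij})$ of size $N$ with diagonal $\gamma$, formed by the coefficients of the stages;
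\item the nodes $\theta_1,\ldots,\theta_N\in\{c_1,\ldots,c_n\}$ of these stages;
\item polynomials $\ell_1,\ldots,\ell_N$, such that the returned slope is $\sum\ell_i(\tau)f(Y_i)$.
\end{enumerate}
These data do not depend on $f$. For a series $g$ in $h$ with coefficients polynomial in $\tau$, we put:
$$g_i=\int_0^1\ell_i(1-\tau)g(\tau)\,d\tau.$$

\begin{lemma}
\label{dual}
Let $J\in\G_0$ be a square matrix, and $J_i=J(1-\theta_i)$. Let $g=O(h^k)$ be a vector series as above.
Define $\delta(\tau)$ and $\delta_1,\ldots,\delta_N$ by:
\begin{equation}
\label{linear} \delta=g+h\I(J\delta),\qquad \delta_i=g_i+h\sum_{j=1}^N\beta_{ji}J_j\delta_j.
\end{equation}
Then:
$$\sum_{i=1}^NJ_i\delta_i=\int_0^1J(\tau)\delta(\tau)\,d\tau+O(h^{n+k}).$$
\end{lemma}

{\bf Proof.} Define matrices $\Lambda(\tau)$ and $\Lambda_1,\ldots,\Lambda_N$ by:
$$\Lambda(\tau)=Id+h\int_\tau^1\Lambda(\sigma)J(\sigma)\,d\sigma,\qquad
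\Lambda_j=Id+h\sum_{i=1}^N\beta_{ji}\Lambda_iJ_i.$$
Consider the right side of kind (b) given by $L(\tau)=J(1-\tau)\in\G_0$, with initial value $Id$.
Its exact solution is $\Lambda(1-\tau)$, and the $\Lambda_j$ are the stages of the cycle applied to the zero slope.
By proposition \ref{cycle}, after changing $\tau$ into $1-\tau$:
\begin{equation}
\label{adjoint} \sum_{i=1}^N\ell_i(1-\tau)\Lambda_iJ_i=\Lambda(\tau)J(\tau)+O(h^n).
\end{equation}
We now express $g$ and $g_i$ with (\ref{linear}), and exchange the integrals or the sums:
\begin{eqnarray*}
\int_0^1\Lambda Jg&=&\int_0^1\left(\Lambda(\sigma)-h\int_\sigma^1\Lambda J\right)J(\sigma)\delta(\sigma)\,d\sigma
\ =\ \int_0^1J\delta,\\
\sum_i\Lambda_iJ_ig_i&=&\sum_j\left(\Lambda_j-h\sum_i\beta_{ji}\Lambda_iJ_i\right)J_j\delta_j
\ =\ \sum_jJ_j\delta_j.
\end{eqnarray*}
Multiplying (\ref{adjoint}) on the right by $g(\tau)$ and integrating over $[0,1]$, we see that the two left sides
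differ by $O(h^{n+k})$. $\Box$

\subsection{From order $n$ to order $2n+1$}

Let $f$ be a smooth vector field, and let $F\in\G_0$ be a slope with $F=F_*+O(h^n)$,
as given by proposition \ref{cycle}. We add three groups of stages.\\

{\it First group.} Let $Z(\tau)$ be the solution of:
$$Z=y_0+h\I F+\gamma h(f(Z)-F).$$
It belongs to $\G_0$. As $y_*$ satisfies this equation up to $O(h^{n+1})$, we have $Z=y_*+O(h^{n+1})$.
We add the $2n+1$ stages $Z_j=Z(d_j)$, with nodes $d_j=1-2j\gamma$, for $0\leq j\leq 2n$.
Let $G$ be the slope of degree at most $2n$ such that $G(d_j)=f(Z_j)$ for all $j$.
Since $f(Z)\in\G_0$, the interpolation is exact on the coefficients of $h^0,\ldots,h^{2n}$. So:
\begin{equation}
\label{interp} G=f(Z)+O(h^{2n+1}).
\end{equation}
We put:
$$U=y_0+h\I F+\gamma h(G-F),\qquad g=y_0+h\I G-U,\qquad J=f'(y_*)\in\G_0.$$
By (\ref{interp}), $U=Z+O(h^{2n+2})$. It follows that:
\begin{equation}
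\label{base} U=y_*+O(h^{n+1}),\qquad G=f(U)+O(h^{2n+1}),\qquad g=O(h^{n+1}).
\end{equation}
Let $\delta$ and $\delta_i$ be given by (\ref{linear}), for these $g$ and $J$.
By (\ref{base}) and Taylor's formula, $F_*-G=J(y_*-U)+O(h^{2n+1})$. Hence:
$$y_*-U=g+h\I(F_*-G)=g+h\I\left(J(y_*-U)\right)+O(h^{2n+2}).$$
So $y_*-U=\delta+O(h^{2n+2})$. As $y(h)=y_0+h\int_0^1F_*$, we obtain:
\begin{equation}
\label{exact} y(h)=y_0+h\int_0^1G+h\int_0^1J\delta+O(h^{2n+2}).
\end{equation}

{\it Second group.} For $i=N,N-1,\ldots,1$, we add the following stage, with node $1-\theta_i$:
$$W_i=U(1-\theta_i)+g_i+h\sum_{j\geq i}\beta_{ji}\left(f(W_j)-G(1-\theta_j)\right).$$
It has the form (\ref{stage}), because $U(1-\theta_i)-y_0$ and $g_i$ are increments and $\beta_{ii}=\gamma$.
Put $\Delta_i=W_i-U(1-\theta_i)$. By (\ref{base}), the values $U(1-\theta_i)$ satisfy the system of the $W_i$
up to $O(h^{n+1})$, so $\Delta_i=O(h^{n+1})$. Taylor's formula and (\ref{base}) then give:
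$$f(W_i)-G(1-\theta_i)=J_i\Delta_i+O(h^{2n+1}).$$
So the $\Delta_i$ satisfy the second system of (\ref{linear}) up to $O(h^{2n+2})$,
and $\Delta_i=\delta_i+O(h^{2n+2})$. We put:
$$\tilde{y}=y_0+h\int_0^1G+h\sum_{i=1}^N\left(f(W_i)-G(1-\theta_i)\right).$$
By lemma \ref{dual} with $k=n+1$, and by (\ref{exact}):
\begin{eqnarray*}
\tilde{y}&=&y_0+h\int_0^1G+h\sum_{i=1}^NJ_i\delta_i+O(h^{2n+2})\\
&=&y(h)+O(h^{2n+2}).
\end{eqnarray*}

{\it Third group.} It remains to turn $\tilde{y}$ into a stage. Put $T_0=Z_0$, and add the following stages, with node $1$:
$$T_k=\tilde{y}+\gamma h\left(f(T_k)-f(T_{k-1})\right),\qquad 1\leq k\leq n+1.$$
We have $T_0=y(h)+O(h^{n+1})$. If $T_{k-1}=y(h)+O(h^{n+k})$, then $y(h)$ satisfies the equation of $T_k$
up to $O(h^{n+k+1})$, so $T_k=y(h)+O(h^{n+k+1})$.\\

The cycle and the three groups contain $2N+3n+2$ stages. Summing up:

\begin{prop}
\label{order}
Starting from a slope $F_0$ which belongs to $\G_0$ for all $f$, the construction adds at most $r^2/2+4r$ stages
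of the form (\ref{stage}). The last one is $T_{n+1}=y(h)+O(h^{2n+2})$.
\end{prop}

{\bf Remark.} The matrix $J$ is only used in the proof. The method evaluates no derivative of $f$.

\section{Which stability functions occur?}

\subsection{Choice of the first slope}

For $1\leq k\leq 2n+1$, let $Q_k$ be the polynomial in $u$ of degree at most $2n+1$ such that $Q_k=z^k+O(z^{2n+2})$.
It is obtained by expanding $z=-u/(\gamma(1-u))$, and it is divisible by $u^k$.
With the auxiliary stages, we define a slope $F_0$ by:
$$hF_0(\tau)=\sum_{k=1}^{2n+1}\frac{\tau^{k-1}}{(k-1)!}V[Q_k].$$
As $V[Q_k]=O(h^k)$, this slope is in $\G_0$ for all $f$. We denote by ${\cal M}$ the stiffly accurate method
formed by $X_1,\ldots,X_D$, followed by the stages of proposition \ref{order} for this $F_0$.
These last stages are called the {\it principal stages}. The method ${\cal M}$ has order $2n+1$.

\begin{lemma}
\label{test}
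The stability function of a principal stage with node $c$ is $e^{cz}+O(z^{2n+2})$.
\end{lemma}

{\bf Proof.} We follow the construction on the test equation, where $y_*=F_*=e^{\tau h}$.
By the choice of the $Q_k$, $F_0=F_*+O(h^{2n+1})$. If a sweep is applied to a slope with this property,
(\ref{err1}) gives $Y=y_*+O(h^{2n+2})$, and (\ref{err2}) shows that the returned slope has the same property.
This settles the stages of the cycle.

Next, $Z=y_*+O(h^{2n+2})$, and $G=F_*+O(h^{2n+1})$ by (\ref{interp}). So $U-y_*$ and $g$ are $O(h^{2n+2})$,
and so are the $\delta_i$ and the $\Delta_i$. This settles the $Z_j$ and the $W_i$.
Finally, $T_0$ and $\tilde{y}$ are both $e^h+O(h^{2n+2})$, so the same holds for all the $T_k$. $\Box$

\subsection{Changing the stability functions}

\begin{prop}
\label{change}
For each principal stage $Y$ of ${\cal M}$, with node $c$, choose a real polynomial $P_Y$ of degree less than $D$, such that:
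$$wP_Y(u)=e^{cz}+O(z^{p+1}).$$
There is a stiffly accurate SDIRK method of order $p$, with diagonal $\gamma$, whose stages are
$X_1,\ldots,X_D$ and one stage $Y'$ for each principal stage $Y$, in the same order.
The stability function of $Y'$ is $wP_Y(u)$.
If $\gamma$, $c_1$ and the coefficients of the $P_Y$ are rational, the coefficients of this method are rational.
\end{prop}

{\bf Proof.} We define the $Y'$ inductively, with the additional property that $Y'=Y+O(h^{p+1})$ for every $f$.
Let $Y=y_0+v+\gamma hf(Y)$ be the first principal stage which is not yet treated. Let $v'$ be the increment obtained
from $v$ by replacing each earlier principal stage by its modification. Then $v'=v+O(h^{p+1})$ for every $f$. Put:
$$Q=P_Y-1-\widehat{v'}.$$

By (\ref{symbol}), the symbol of $\gamma hf(X_k)$ has degree $k\leq D$. For an earlier modified stage,
with stability function $wP(u)$, the corresponding symbol is $-uP(u)$, of degree at most $D$. So $\deg Q\leq D$.

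By (\ref{symbol}) and lemma \ref{test}, $w(1+\hat{v})=wP_Y(u)+O(z^{p+1})$. As $\widehat{v'}=\hat{v}+O(z^{p+1})$,
the polynomial $Q$ is divisible by $u^{p+1}$. So $V[Q]$ is defined, and it is $O(h^{p+1})$ for every $f$. We put:
$$Y'=y_0+v'+V[Q]+\gamma hf(Y').$$
Then $Y'=Y+O(h^{p+1})$, and its stability function is $w(1+\widehat{v'}+Q)=wP_Y(u)$. This completes the induction.

The last stage is $T_{n+1}+O(h^{p+1})=y(h)+O(h^{p+1})$, so the order is $p$. The coefficients are obtained from
$\gamma$, $c_1$ and the $P_Y$ by rational operations only, which gives the last assertion. $\Box$

\subsection{Proof of the first point of theorem \ref{main}}

Take $D=\max(m,2r)$ and any $c_1$. As $R$ has denominator $(1-\gamma z)^m$ and vanishes at infinity,
it is a polynomial in $w$ of degree at most $m$, without constant term. So $R=wP(u)$, with $\deg P<D$.
We choose this $P$ for the last stage, whose node is $1$. For another principal stage, with node $c$,
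we choose the Taylor polynomial of degree $p$ of $e^{cz}/w$ in the variable $u$; this is allowed, as $p<2r\leq D$.
Proposition \ref{change} gives the required method, with at most $r^2/2+4r+D$ stages. $\Box$

\section{Can all the stages be L-stable?}

\subsection{A family of approximations of the exponential}

We put $x=\gamma z=-u/(1-u)$ and:
$$\zeta=\frac{1+x}{1-x}=1-2u=w^2-u^2.$$
This is the stability function of the implicit midpoint rule with step $2\gamma h$.
Let $K\geq 2r$ be an integer. We compare $\zeta^K$ with $e^{2K\gamma z}$ through the function:
$$\Psi(u)=e^{2Kx}\zeta^{-K}=\sum_{k\geq 0}\psi_ku^k.$$
It is holomorphic for $|u|<1/2$, and the $\psi_k$ are rational. We truncate both $\Psi$ and the binomial expansion of $\zeta^K$:
$$\Psi_r=\sum_{k<2r}\psi_ku^k,\qquad H=\sum_{j<r}\binom{K}{j}(-u^2)^jw^{2(K-j)},\qquad R_K=\Psi_rH.$$
Then $R_K=\Psi\zeta^K+O(u^{2r})$. As $w$ divides $H$, we can write:
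\begin{equation}
\label{approx} R_K=wP_K(u)=e^{2K\gamma z}+O(z^{2r}),\qquad P_K\in\mathbb{Q}[u],\qquad \deg P_K<2K+2r.
\end{equation}

\begin{prop}
\label{accept}
Let $\kappa=4096$. If $K\geq\kappa r$, then $R_K$ is L-acceptable.
\end{prop}

{\bf Proof.} The only pole of $R_K$ is $1/\gamma>0$, and $R_K(\infty)=0$. By the maximum principle,
it is enough to bound $R_K$ on the imaginary axis. Let $z$ be imaginary, and $\sigma=|u|<1$. Then:
$$|\zeta|=|e^{2Kx}|=1,\qquad u^2=-\sigma^2\zeta,\qquad w^2=(1-\sigma^2)\zeta.$$
We put $\lambda=K/r\geq\kappa$.

{\it Bound on $H$.} Let $\pi_j=\binom{K}{j}\sigma^{2j}(1-\sigma^2)^{K-j}$. The relations above give
$|H|=\pi_0+\ldots+\pi_{r-1}$. For $j<r$:
$$\pi_{j+r}=\pi_j\left(\frac{\sigma^2}{1-\sigma^2}\right)^r\prod_{i=1}^r\frac{K-j-i+1}{j+i}
\geq\pi_j\,\sigma^{2r}\left(\frac{\lambda}{2}-1\right)^r.$$
The sum of all the $\pi_j$ is $1$, so:
\begin{equation}
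\label{filter} |H|\left(1+\sigma^{2r}\left(\frac{\lambda}{2}-1\right)^r\right)\leq 1.
\end{equation}

{\it Bound on $\Psi_r$.} Let $\rho=(2\lambda)^{-1/3}\leq 1/20$. On the whole disc $|u|\leq\rho$,
we have $|x|\leq 20\rho/19$, and:
$$|2x-\log\zeta|=\left|\frac{2x^3}{3}+\frac{2x^5}{5}+\ldots\right|\leq\frac{2|x|^3}{3(1-|x|^2)}\leq\rho^3.$$
So $|\Psi|\leq e^{K\rho^3}=e^{r/2}$ on this disc, and $|\psi_k|\rho^k\leq e^{r/2}$ by Cauchy's inequality.
We come back to our imaginary $z$.
\begin{enumerate}
\item If $\sigma\geq\rho$, then $|\Psi_r|\leq 2re^{r/2}(\sigma/\rho)^{2r}$.
\item If $\sigma<\rho$, we apply Schwarz's lemma to $\Psi_r-\Psi$. This function has a zero of order at least $2r$ at $0$,
and it is bounded by $(2r+1)e^{r/2}$ on the disc. As $|\Psi|=1$ at our point,
$|\Psi_r|\leq 1+(2r+1)e^{r/2}(\sigma/\rho)^{2r}$.
\end{enumerate}
As $2r+1\leq 3^r$, in the two cases:
$$|\Psi_r|\leq 1+\sigma^{2r}\left(3\sqrt{e}\,(2\lambda)^{2/3}\right)^r.$$
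Since $\lambda\geq 16^3$:
$$3\sqrt{e}\,(2\lambda)^{2/3}\leq 7.9\,\lambda^{2/3}\leq\frac{7.9}{16}\lambda\leq\frac{\lambda}{2}-1.$$
With (\ref{filter}), this gives $|\Psi_rH|\leq 1$. $\Box$

\subsection{Proof of the second point of theorem \ref{main}}

We choose:
$$M=2\kappa r+n,\qquad \gamma=\frac{1}{2M},\qquad c_1=\frac{\kappa r+1}{M},\qquad D=2M+2r.$$
The nodes of the principal stages are then among the following numbers:
$$c_j=\frac{\kappa r+j}{M},\quad 1-c_j=\frac{\kappa r+n-j}{M}\quad(1\leq j\leq n),\qquad
d_j=\frac{M-j}{M}\quad(0\leq j\leq 2n).$$
Each of them is equal to $K/M=2K\gamma$, for an integer $K$ such that $\kappa r\leq K\leq M$.
To a principal stage with this node, we assign the polynomial $P_K$ of (\ref{approx}).
Its degree is less than $D$, and $2r\geq p+1$. So proposition \ref{change} gives a stiffly accurate
SDIRK method of order $p$, with rational coefficients.

Its auxiliary stages are L-stable by lemma \ref{chain}, with abscissae in $(0,1]$.
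Its other stages are L-stable by proposition \ref{accept}, with abscissae $K/M\in(0,1]$.
The stability function of the method is that of the last stage, namely $R_M$.
The number of stages is at most:
$$\frac{r^2}{2}+4r+D\leq\frac{r^2}{2}+(4\kappa+8)r.\ \Box$$

{\bf Remark.} We did not try to reduce $\kappa$, and we give no bound on the size of the coefficients.
For small orders, the methods of \cite{Alamri} are much shorter than ours. The order considered here is the classical one:
the theorem does not address the order reduction which occurs on stiff problems.

\section{Can fewer stages be used?}

We prove the third point of theorem \ref{main}. Let $(A,b)$ be a DIRK method of order $p$, with $s$ stages,
$e$ of them explicit. Let $C$ be the diagonal matrix of its abscissae.

Let $\omega$ be a word of length $k$ in two letters. We evaluate it on the matrices $(A,C)$, or on the operators
$(\I,\tau)$ acting on polynomials. Multiplying $\Phi_t$ by $A$ grafts $t$ on a new root, and multiplying it by $C$
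adds a leaf to the root of $t$. The operators $\I$ and $\tau$ have the same effect on $\varphi_t$.
So $\omega$ gives a tree with $k+1$ vertices, and by (\ref{trees}):
\begin{equation}
\label{words} b^T\omega(A,C)\un=\int_0^1\omega(\I,\tau)1\,d\tau\qquad\mbox{if }k\leq p-1.
\end{equation}
For $0\leq k\leq p-1$, let $V_k$ be the span of the vectors $\omega(A,C)\un$, with $\omega$ of length at most $k$.
Let $V_k^0$ be the subspace of $V_k$ on which all the forms $b^T\omega'(A,C)$ vanish,
with $\omega'$ of length at most $p-1-k$.

\begin{lemma}
We put $\mu_k=\min(k+1,p-k)$ and $V_{-1}=V_{-2}=0$. For $0\leq k\leq p-1$:
$$\dim V_k\geq\dim V_{k-2}+\mu_k-e.$$
\end{lemma}

{\bf Proof.} The polynomials $\omega(\I,\tau)1$, with $\omega$ of length at most $k$, span the polynomials
of degree at most $k$. The adjoint of $\I$ in $L^2(0,1)$ is the integration from $\tau$ to $1$.
So the forms $v\mapsto\int_0^1\omega'(\I,\tau)v$, with $\omega'$ of length at most $l$, span the scalar products
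with the polynomials of degree at most $l$. By (\ref{words}), the pairing which defines $V_k^0$ has rank
$\min(k,p-1-k)+1$. That is:
$$\dim V_k-\dim V_k^0=\mu_k.$$
This gives the result for $k\leq 1$. Suppose $k\geq 2$, and put $\Theta=CA-AC-A^2$.
An integration by parts shows that $\tau\I-\I\tau-\I^2=0$. By (\ref{words}), $\Theta V_{k-2}\subseteq V_k^0$.
The matrix $\Theta$ is lower triangular, with diagonal coefficients $-a_{ii}^2$, so its kernel has dimension at most $e$.
Hence $\dim V_k^0\geq\dim V_{k-2}-e$. $\Box$\\

We add these $p$ inequalities:
$$2s\geq\dim V_{p-1}+\dim V_{p-2}\geq\sum_{k=0}^{p-1}\mu_k-ep
=\left\lfloor\frac{(p+1)^2}{4}\right\rfloor-ep\geq\frac{p(p+2)}{4}-ep.$$
This ends the proof of theorem \ref{main}. $\Box$

\end{document}
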